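\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}
\newcommand{\G}{\mathcal G_{\diamond}}
\newcommand{\Pw}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\R}{\mathbb R}

\begin{document}
\begin{frontmatter}
\title{A one-equation criterion for extreme supermodular functions and its optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Studen\'y and Kroupa characterized the extreme supermodular functions of $n$ variables by a linear system read off from the core. We give a sharp form of this criterion. On the supermodular cone, the system can be replaced by one equation with integer coefficients whose absolute values sum to less than $4\cdot2^n$. Conversely, every system $Ax=0$, $x\ge0$ whose integer matrix is written with $L$ bits describes a face of the cone for $n=\log_2L+O(1)$. Both bounds are optimal up to the constants. We show that the number of extreme rays is $2^{(\kappa+o(1))2^n}$ for a constant $0.526<\kappa<4.46$; the best previous upper bound was $n^{2^n}$. The largest ratio of singleton ranks in an extreme polymatroid is $2^{\Theta(2^n)}$, which settles a problem of Csirmaz. Testing extremality of a function given by a circuit is PSPACE-complete.
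\end{abstract}

\begin{keyword}
supermodular function \sep core \sep extreme ray \sep polymatroid \sep generalized permutohedron \sep universality
\end{keyword}
\end{frontmatter}

\section{Introduction}

Extreme supermodular functions occur as extreme convex games \cite{sha}, as maximal non-trivial structural independence models \cite{stu}, and as indecomposable generalized permutohedra \cite{LPP}. The problem of describing them goes back to Edmonds \cite{edm}. Studen\'y and Kroupa \cite[Theorem~5]{SK} proved that a standardized supermodular game is extreme iff a linear system attached to the vertices of its core has a one-dimensional solution space. In their conclusions they asked how costly this test is, whether a combinatorial test exists, and how to enumerate all extreme rays. This paper determines how much linear algebra the criterion really involves.

The earlier work closest to ours falls into four groups.
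\begin{enumerate}
\item \emph{Criteria.} Other linear systems that decide extremality are due to Rosenm\"uller and Weidner \cite{RW} and, for arbitrary polytopes, to Meyer \cite{mey}. Studen\'y and Kratochv\'{\i}l \cite{SKr} carried the core-based approach over to exact games. Nguyen \cite{ngu} gave a combinatorial criterion for matroids, and Padrol and Poullot \cite{PP} gave very general combinatorial sufficient conditions.
\item \emph{The number of extreme rays.} This number $t_n$ is known for $n\le5$; in particular $t_4=37$ and $t_5=117978$ \cite{sha,SBK,CC}. Improving on Haiman and Yao \cite{HY}, Loho, Padrol and Poullot \cite{LPP} proved $2^{2^{n-2}}\le t_n\le n^{2^n}$ for large $n$. The order of $\log t_n$ remained open.
\item \emph{The size of the values.} Doubly exponential upper bounds appear in \cite{HY,csi}. For the largest ratio $\lambda_n$ of two singleton ranks in an extreme polymatroid, Csirmaz \cite{csi} proved $n/(2\log_2n)\le\lambda_n<2^{2^n}$ and asked to narrow the gap.
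\item \emph{Hardness.} Grabisch and Tiwary \cite{GT} obtained hardness results for cones of $k$-additive games. These concern different cones and rest on the difficulty of testing membership.
\end{enumerate}

Our main result has two halves. Theorem~\ref{thm.one} reduces the system of \cite{SK} to a single equation that can be stored in $O(2^n)$ bits. Theorem~\ref{thm.univ} shows that any integer system of a suitable constant times $2^n$ bits is hidden in some face of the cone.

Several ideas are borrowed. Sums of elementary inequalities are Studen\'y's combinatorial imsets \cite{stu}. Counting faces through short sums of this kind is modelled on the treatment of the metric cone by Graham, Yao and Yao \cite{GYY}. Theorem~\ref{thm.univ} is in the spirit of the universality theorem of De~Loera and Onn \cite{DO} for transportation polytopes, and like theirs it starts from binary expansions. Fixing the scale of a function through its extreme marginal values, as we do in \S\,\ref{sec.count}, is the mechanism behind the construction in \cite{LPP}.

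The paper is organized as follows. Notation is fixed in \S\,\ref{sec.prel}. The main result is formulated in \S\,\ref{sec.main} and proved in \S\,\ref{sec.proof}. The number of extreme rays is treated in \S\,\ref{sec.count}, polymatroids in \S\,\ref{sec.poly}, and computational complexity in \S\,\ref{sec.pspace}. Open questions are collected in \S\,\ref{sec.concl}.

\section{Preliminaries}\label{sec.prel}

\subsection{Notation and basic terminology}

Let $N$ be a set of $n\ge2$ variables, $\Pw(N)$ its power set, and $d:=2^n-n-1$. We write $S+p$ and $S-p$ for adding and removing an element, and $\delta_S$ for the indicator function of $\{S\}$. A bracket $[\,\cdot\,]$ equals $1$ if the statement inside holds and $0$ otherwise. Logarithms are binary. Two sets are \emph{neighbours} if they differ in one element; this makes $\Pw(N)$ a cube graph.

For $g:\Pw(N)\to\R$ and distinct $p,q\notin Z$ put
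\[
\partial_pg(Z):=g(Z+p)-g(Z),\qquad \Delta_{pq}g(Z):=g(Z+p+q)+g(Z)-g(Z+p)-g(Z+q).
\]
The \emph{square} $\langle p,q|Z\rangle$ has \emph{bottom} $Z$, \emph{sides} $Z+p$ and $Z+q$, and \emph{top} $Z+p+q$. The number $\Delta_{pq}g(Z)$ is its \emph{slack}, and the square is \emph{tight} for $g$ if the slack is zero. A function is \emph{supermodular} if all slacks are non-negative, and \emph{modular} if all are zero. Since $\partial_r\Delta_{pq}=\partial_q\Delta_{pr}$ for distinct $p,q,r$,
\begin{equation}\label{eq.third}
\Delta_{pr}g\equiv0\quad\Longrightarrow\quad \Delta_{pq}g(Z)\text{ does not depend on whether }r\in Z .
\end{equation}

A \emph{standardized game} is a function vanishing on all sets of size at most one. Every function differs by a modular function from a unique standardized game, its \emph{standardization}. The supermodular standardized games are non-decreasing and form a pointed cone $\G(N)$ of dimension $d$. A game is \emph{extreme} if it generates an extreme ray of this cone.

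The smallest face $F(m)$ containing $m\in\G(N)$ consists of the games in $\G(N)$ that are tight on every square tight for $m$. Its linear hull consists of all standardized games tight on these squares. Making all squares in the direction of a new variable $w$ tight identifies $\G(N)$ with a face of $\G(N+w)$.

\subsection{The core and the criterion of Studen\'y and Kroupa}

For $v\in\R^N$ let $v(S):=\sum_{i\in S}v_i$. The \emph{core} of $m\in\G(N)$ is the polytope of all $v$ with $v(N)=m(N)$ and $v(S)\ge m(S)$ for $S\subseteq N$. The \emph{marginal vector} of $m$ along a maximal chain in $\Pw(N)$ is the unique $v$ with $v(S)=m(S)$ on that chain. By Shapley's theorem \cite{sha}, the vertices of the core are exactly the marginal vectors.

For a vertex $v$ put $\cS_v:=\{S:v(S)=m(S)\}$. The system of \cite{SK} has an unknown vector $y^v\in\R^N$ for each vertex $v$ and reads
\begin{itemize}
\item[(a)] $y^v_i=0$ whenever $v_i=0$,
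\item[(b)] $y^v(S)=y^w(S)$ whenever $S\in\cS_v\cap\cS_w$.
\end{itemize}
Their theorem says that $m\ne0$ is extreme iff the solution space of (a)--(b) has dimension one.

\section{The sharp criterion for extremality}\label{sec.main}

\subsection{Formulation of the main result}

For $u\in\mathbb Z^{\Pw(N)}$ let $\langle u,g\rangle:=\sum_Su(S)g(S)$ and $\|u\|:=\sum_S|u(S)|$.

\begin{thm}\label{thm.one}
Let $m\in\G(N)$.
\begin{itemize}
\item[(i)] The solution space of (a)--(b) is isomorphic to the linear hull of $F(m)$.
\item[(ii)] There is an integer vector $u$ with $\|u\|\le4(d-\dim F(m))$ and $F(m)=\{g\in\G(N):\langle u,g\rangle=0\}$.
\item[(iii)] A game $m\neq0$ is extreme iff there is an integer vector $u$ with $\|u\|\le4(d-1)$ such that the solutions of $\langle u,g\rangle=0$ in $\G(N)$ are exactly the non-negative multiples of $m$.
\end{itemize}
\end{thm}

Part (i) contains the theorem of \cite{SK} and is implicit in its proof. The new content is the bound on $u$ and the following converse.

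\begin{thm}\label{thm.univ}
There is an absolute constant $c_0$ with the following property. Let $r,s,B\ge1$, let $A$ be an integer $r\times s$ matrix with entries of absolute value less than $2^B$, and let
\[
n\ \ge\ \log(rsB)+c_0 .
\]
Then the cone $K_A:=\{x\in\R^s:Ax=0,\ x\ge0\}$ is linearly isomorphic to a face of $\G(N)$. Under the isomorphism, $x_1,\dots,x_s$ are the slacks of $s$ fixed squares.

If $x\in K_A$ has positive coordinates and $m$ is the corresponding game, then the solution space of (a)--(b) for $m$ is isomorphic to $\ker A$. In particular, $m$ is extreme iff $A$ has rank $s-1$.
\end{thm}

Every pointed rational polyhedral cone is isomorphic to some $K_A$, so all such cones occur as faces of supermodular cones.

\subsection{An example}

\begin{example}
Let $N=\{a,b,c\}$ and $m(S)=|S|-1$ for $S\ne\emptyset$. The core has three vertices, so (a)--(b) has nine unknowns. The tight squares are the three squares with top $N$. Adding up their slacks gives a vector $u$ with $\|u\|=12=4(d-1)$ and the equation
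\[
3g(N)=2\big(g(\{a,b\})+g(\{a,c\})+g(\{b,c\})\big).
\]
A solution $g\in\G(N)$ is tight on all three squares. Hence it takes the value $g(N)/2$ on every pair and is a multiple of $m$.
\end{example}

\subsection{Interpretation and optimality}

\begin{coro}\label{cor.faces}
The cone $\G(N)$ has at most $22^{2^n}$ faces.
\end{coro}

\begin{proof}
For $0<x<1$ one has $\sum_ux^{\|u\|}=\big(\frac{1+x}{1-x}\big)^{2^n}$, the sum being over all integer vectors. So the number of $u$ with $\|u\|\le\rho\,2^n$ is at most
\begin{equation}\label{eq.count}
\Big(\frac{1+x}{1-x}\,x^{-\rho}\Big)^{2^n}.
\end{equation}
For $\rho=4$ and $x=4/5$ the base is $9\cdot625/256<22$. By Theorem~\ref{thm.one}(ii), every face is determined by such a vector.
\end{proof}

The same bound holds for structural independence models, which correspond to the faces \cite[Appendix~B]{SK}.

\begin{remark}
The bound in Theorem~\ref{thm.one}(iii) cannot be replaced by $o(2^n)$. Indeed, \eqref{eq.count} with $x=\rho\to0$ would then give $t_n=2^{o(2^n)}$, contrary to $t_n\ge2^{2^{n-2}}$.

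Theorem~\ref{thm.univ} is optimal up to the value of $c_0$. For the zero $1\times s$ matrix one needs $d\ge s$. More generally, let $r\le s/2$ and $rB>8\log(rsB)$. The matrices $(I\,|-A')$, where $A'$ has entries in $\{0,\dots,2^B-1\}$, give at least $2^{rsB/2}$ different cones. Each must be determined by a face together with $s$ of the at most $4^n$ squares. By Corollary~\ref{cor.faces}, this requires $rsB/2\le5\cdot2^n+2ns$, which is impossible if $2^n\le rsB/20$.
\end{remark}

\section{Proof of the main result}\label{sec.proof}

\subsection{Proof of Theorem~\ref{thm.one}}

(i) Given a solution $y$, put $g_y(S):=y^v(S)$ for any vertex $v$ with $S\in\cS_v$. Such a vertex exists because $S$ lies on a maximal chain. The value is well defined by (b), and $g_y$ is standardized by (a). The linear map $y\mapsto g_y$ is injective, since each $\cS_v$ contains a maximal chain.

Let $\langle p,q|Z\rangle$ be tight for $m$, and let $v$ be a marginal vector along a chain through $Z$, $Z+p$ and $Z+p+q$. Tightness gives $Z+q\in\cS_v$ as well. So $g_y$ agrees on this square with the modular function $y^v$. Hence $g_y$ lies in the linear hull of $F(m)$.

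Conversely, let $g\in F(m)$ and choose $\theta>0$ with $\theta m-g\in\G(N)$. For each vertex $v$ fix a chain producing it, and let $y^v$ be the marginal vector of $g$ along that chain. Then $y^v$ lies in the core of $g$, and $\theta v-y^v$ lies in the core of $\theta m-g$. For $S\in\cS_v$ the two core inequalities add up to an equality, so $y^v(S)=g(S)$. Thus $y$ solves (a)--(b) and $g_y=g$.

(ii) The slacks of the squares tight for $m$, viewed as linear forms on standardized games, have rank $d-\dim F(m)$. Choose a basis among them and let $\langle u,\cdot\rangle$ be the sum of the chosen slacks. Each summand contributes at most $4$ to $\|u\|$. All summands are non-negative on $\G(N)$. So, for $g\in\G(N)$, the equation $\langle u,g\rangle=0$ holds iff all of them vanish, that is, iff $g\in F(m)$.

(iii) Necessity follows from (ii). For sufficiency, suppose that $\langle u,\cdot\rangle$ takes both signs on $\G(N)$. Then its kernel meets the interior of the cone, and the solution set has dimension $d-1$. This is not $1$, because $2^n-n-1\ne2$. So $\langle u,\cdot\rangle$ has constant sign, and the solution set is a face. \qed

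\subsection{Layered games and a fundamental lemma}

Theorem~\ref{thm.univ} is proved in three stages. We first realize a box-constrained polytope of supermodular functions as a face, using only a bounded number of extra variables. We then find faces of that polytope which copy and add numbers. Finally we lay out the matrix on a grid.

Let $V$ and $C$ be disjoint sets with $|C|\ge2$. Given functions $\Phi$ and $\varphi_k$, $k\in C$, on $\Pw(V)$ with $\varphi_k(\emptyset)=0$, define a \emph{layered game} by
\[
y(S\cup T):=\sum_{k\in T}\varphi_k(S)+[T=C]\,\Phi(S),\qquad S\subseteq V,\ T\subseteq C .
\]
It is standardized. For $p,q\in V$ and $k,l\in C$ its slacks are
\begin{align}
\Delta_{pq}y(S\cup T)&=\textstyle\sum_{k\in T}\Delta_{pq}\varphi_k(S)+[T=C]\,\Delta_{pq}\Phi(S),\label{eq.vv}\\
\Delta_{pk}y(S\cup T)&=\partial_p\varphi_k(S)+[T+k=C]\,\partial_p\Phi(S),\label{eq.vc}\\
\Delta_{kl}y(S\cup T)&=[T+k+l=C]\,\Phi(S).\label{eq.cc}
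\end{align}
Every layered game is tight on the squares \eqref{eq.vv} with $T=\emptyset$ and on the squares \eqref{eq.cc} with $T+k+l\ne C$. Conversely, a standardized game $y$ tight on these squares is layered. Indeed, it vanishes on $\Pw(V)$, and induction on $|T|$ gives $y(S\cup T)=\sum_{k\in T}y(S+k)$ for $T\ne C$.

For $G\in\G(U)$ consider the polytope
\[
Q(G):=\{z\in[0,1]^{\Pw(U)}:\ G+z\text{ is supermodular}\}.
\]

\begin{lem}\label{lem.box}
Let $z_1,\dots,z_M\in Q(G)$ be non-zero zero-one functions with $z_1=z_2=\delta_U$. Assume that every square of $U$ is tight for some $G+z_j$. Then there are a set $N$ with $|N|=|U|+3M+5$ and an affine map $z\mapsto m_z$ such that
\[
\{\theta\,m_z:\ \theta\ge0,\ z\in Q(G)\}
\]
is a face of $\G(N)$. The number $1$ and each value $z(S)$ are slacks of $m_z$ on fixed squares. In particular, the cone over any face of $Q(G)$ is isomorphic to a face of $\G(N)$.
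\end{lem}

\begin{proof}
\emph{Construction.} Take new disjoint two-element sets $D_0,\dots,D_M$, let $R$ be their union, and put $V:=U\cup R$. We call $U,D_0,\dots,D_M$, in this order, the \emph{parts}. \emph{Region} $j$ consists of the sets $S\subseteq V$ with $S\cap R=D_j$. For $z\in[0,1]^{\Pw(U)}$ put $z_0:=z$ and define $\hat z$ on $\Pw(V)$ by
\[
\hat z(\emptyset):=1,\qquad \hat z(S):=z_j(S\cap U)\ \text{ in region }j,\qquad \hat z(S):=0\ \text{ otherwise}.
\]
Let $C:=\{k_*,k_G,k_0,\dots,k_M\}$ and $N:=V\cup C$. Define games in $\G(V)$ by
\[
f_{k_*}:=0,\qquad f_{k_G}(S):=G(S\cap U),\qquad f_{k_j}(S):=|S\cap D_j|\cdot|S\cap(U\cup D_0\cup\dots\cup D_{j-1})| ,
\]
and let $H$ be their sum. Put $\Pi_{k_*}:=\emptyset$, let $\Pi_{k_G}$ be the set of pairs inside $U$, and let $\Pi_{k_j}$ be the set of pairs joining $D_j$ to an earlier part. These sets are disjoint, and $\Delta_{pq}f_k\equiv0$ for $\{p,q\}\notin\Pi_k$.

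Let $m_z$ be the layered game with $\varphi_k(S)=f_k(S)+|S|$ and $\Phi=\hat z$. The assertion about slacks follows from \eqref{eq.cc}.

\emph{Supermodularity.} We claim that $m_z$ is supermodular iff $z\in Q(G)$. Since $0\le\hat z\le1$ and each $f_k$ is non-decreasing, the slacks \eqref{eq.vc} and \eqref{eq.cc} are non-negative. So are the slacks \eqref{eq.vv} with $T\ne C$. It remains to examine $\Delta_{pq}(H+\hat z)$.
\begin{itemize}
\item If $p,q\in U$, this is a slack of $G+z_j$ in region $j$, and a slack of $G$ or of $G+\delta_\emptyset$ elsewhere.
\item If $p,q$ lie in different parts, then $\Delta_{pq}H=1$. At most one side of the square lies in a region, so $\Delta_{pq}\hat z\ge-1$.
\item If $\{p,q\}=D_j$, then no side lies in a region, so $\Delta_{pq}\hat z\ge0$.
\end{itemize}
Only the slacks of $G+z$ in region $0$ can be negative, which proves the claim.

\emph{The face.} Call a square \emph{forced} if it is tight for all $m_z$, $z\in Q(G)$. Let $y\in\G(N)$ be tight on all forced squares. We must show that $y=\theta m_z$ with $\theta\ge0$ and $z\in Q(G)$. As noted above, $y$ is layered; let $\varphi_k$ and $\Phi$ now denote its components, and put $\theta:=\Phi(\emptyset)$.

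The first step is to determine $\Phi$ outside region $0$. By \eqref{eq.cc}, $\Phi\ge0$, and outside region $0$ the function $\Phi$ vanishes wherever $\hat z$ does. In particular, it vanishes on singletons. The squares \eqref{eq.vc} with $S=\emptyset$ and $T=C-k$ are forced, whence
\begin{equation}\label{eq.single}
\varphi_k(\{p\})=\theta\qquad\text{for all }k\in C,\ p\in V .
\end{equation}
The squares \eqref{eq.vv} with $T=\{k\}$ and $\{p,q\}\notin\Pi_k$ are forced too, so
\begin{equation}\label{eq.flat}
\Delta_{pq}\varphi_k\equiv0\qquad\text{for }\{p,q\}\notin\Pi_k .
\end{equation}
Thus $\varphi_{k_*}(S)=\theta|S|$. For $S$ in region $j$ choose $p\in R\setminus D_j$, so that $\Phi(S+p)=0$. Then \eqref{eq.vc} with $k=k_*$ and $T=C-k_*$ gives $\Phi(S)\le\theta$. This square is forced if $j\ge1$ and $\hat z(S)=1$. Therefore $\Phi=\theta\hat z$ outside region $0$, and $0\le\Phi\le\theta$ in region $0$.

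The second step is to show that $\psi_k:=\varphi_k-\theta f_k$ is modular. Call a square of $V$ \emph{pinning} if it avoids region $0$ and is tight for $H+\hat z$. Its copy with $T=C$ is forced. If $\langle p,q|S\rangle$ is pinning and $\{p,q\}\in\Pi_k$, then \eqref{eq.vv} and \eqref{eq.flat} give
\[
\Delta_{pq}\varphi_k(S)=-\theta\,\Delta_{pq}\hat z(S)=\theta\,\Delta_{pq}f_k(S),
\]
that is, $\Delta_{pq}\psi_k(S)=0$.

Let $k=k_G$ and $p,q\in U$. By \eqref{eq.third} and \eqref{eq.flat}, $\Delta_{pq}\psi_k(S)$ depends only on $S\cap U$. By hypothesis, every square of $U$ has a pinning copy in some region $j\ge1$. So $\Delta_{pq}\psi_k\equiv0$.

Let $k=k_j$, with $p\in D_j$ and $q$ in an earlier part. The graph $\Pi_k$ has no triangle, so $\Delta_{pq}\psi_k$ is constant by \eqref{eq.third} and \eqref{eq.flat}. One pinning square therefore suffices. If $q\in U$, take the square with bottom $(U-q)\cup D_l$, where $l\in\{1,2\}$ and $l\ne j$. If $q\in R$, then $j\ge1$; take the square with bottom $S\cup(D_j-p)$, where $z_j(S)=1$. In both cases the square avoids region $0$, and $\hat z$ equals $1$ on one side and $0$ on the other three sets. Since $\Delta_{pq}H=1$, the square is pinning.

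Hence each $\psi_k$ is modular, and \eqref{eq.single} gives $\varphi_k(S)=\theta(f_k(S)+|S|)$. If $\theta=0$, then $y=0$. Otherwise $y=\theta m_z$ with $z(S):=\Phi(S\cup D_0)/\theta\in[0,1]$, and $z\in Q(G)$ because $y$ is supermodular.
\end{proof}

\subsection{Copying and adding}

For a non-empty set $W$ let $U:=W\cup\{a,b,e_0,e_1\}$ with four new variables, and put
\[
G(S):=\sum_{\{p,q\}\subseteq S}c_{pq}.
\]
Here $c_{pq}=1$ for the pair $\{a,b\}$ and for the pairs $\{e_\epsilon,i\}$ with $i\in W$, and $c_{pq}=2$ for all other pairs. Then $Q(G)$ is cut out of $[0,1]^{\Pw(U)}$ by the inequalities $\Delta_{pq}z\ge-c_{pq}$. Such an inequality holds automatically if $c_{pq}=2$, or if $z$ vanishes on a side of the square.

\begin{lem}\label{lem.G}
This $G$ satisfies the hypothesis of Lemma~\ref{lem.box} with $M=22$. Thus $|N|=|W|+75$.
\end{lem}

\begin{proof}
Split $U$ into five groups: $W$ and four singletons. For each pair of groups $P,P'$ and each $\epsilon\in\{0,1\}$ define one function. If $c_{pq}=2$ between the two groups, take
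\[
\big[\,|S\cap(P\cup P')|\equiv\epsilon \!\!\pmod 2\,\big].
\]
Otherwise we may assume $P=\{p\}$, and we take
\[
[\,p\in S\,]\cdot\big[\,|S\cap P'|\equiv\epsilon \!\!\pmod 2\,\big].
\]
Such a function has non-zero slacks only for pairs inside $P\cup P'$. For $p\in P$ and $q\in P'$ its slack is $\pm c_{pq}$, and the sign changes with $\epsilon$. Pairs inside $W$ have $c_{pq}=2$. So these twenty functions lie in $Q(G)$, and every square joining two groups is tight for $G$ plus one of them. The two functions for $W$ and $\{a\}$ also cover the squares inside $W$. Add two copies of $\delta_U$.
\end{proof}

Let $X_\alpha,X_\beta,X_\gamma,Y\subseteq\Pw(W)$. The \emph{network polytope} consists of the triples of functions $\alpha,\beta,\gamma:\Pw(W)\to[0,1]$ such that
\begin{itemize}
\item each of the three functions vanishes outside its family $X_\alpha$, $X_\beta$ or $X_\gamma$, and is constant on every connected component of that family in the cube graph;
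\item $\beta=\alpha+\gamma$ on $Y$.
\end{itemize}

\begin{lem}\label{lem.net}
The network polytope is affinely isomorphic to a face of $Q(G)$, and the values of $\alpha,\beta,\gamma$ are coordinates of $z$.
\end{lem}

\begin{proof}
Put $O_\alpha:=\emptyset$, $O_\beta:=\{b\}$ and $O_\gamma:=\{a,b\}$. For $\nu\in\{\alpha,\beta,\gamma\}$ and $S\in X_\nu$, let $z(S\cup O_\nu)=\nu(S)$ vary in $[0,1]$. Fix
\[
z(S+a)=1\quad\text{for }S\in Y,\qquad z\big((S\cup O_\nu)+e_\epsilon\big)=1\quad\text{for }S\in X_\nu,\ |S|\equiv\epsilon \!\!\pmod 2,
\]
and fix all other values at $0$. This selects a face of $[0,1]^{\Pw(U)}$. We list the inequalities of $Q(G)$ that are not automatic on it.

For the pair $\{a,b\}$, the side containing $a$ has a non-zero value only if it is $S+a$ with $S\in Y$. The inequality then reads $\beta(S)\le\alpha(S)+\gamma(S)$.

For a pair $\{e_\epsilon,i\}$, the side containing $e_\epsilon$ has a non-zero value only if it is $(S\cup O_\nu)+e_\epsilon$ with $S\in X_\nu$ and $|S|\equiv\epsilon$. The top then has value $0$ by parity. The inequality reads $\nu(S+i)\le\nu(S)$, and it is automatic unless $S+i\in X_\nu$.

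Turning all the non-automatic inequalities into equalities gives the required face.
\end{proof}

\subsection{Laying out the matrix}

A \emph{line system} consists of a matrix $(\varepsilon_{jl})\in\{0,1,-1\}^{J\times L}$, whose rows we call \emph{lines}, and a set $E$ of index pairs. Put $\sigma_{jl}:=\sum_{h\le l}\varepsilon_{jh}\xi_h$. The polytope of the system is
\[
\{\xi\in[0,1]^L:\ \xi_L=1,\quad 0\le\sigma_{jl}\le1\text{ for all }j,l,\quad \sigma_{jl}=0\text{ for }(j,l)\in E\}.
\]

\begin{lem}\label{lem.grid}
This polytope is affinely isomorphic to a face of $Q(G)$ for some $W$ with $2^{|W|}=O(JL)$. The $\xi_l$ are coordinates of $z$.
\end{lem}

\begin{proof}
We use the snake-in-the-box theorem: for $\ell\ge8$ the $\ell$-cube contains an induced cycle of length at least $77\cdot2^{\ell-8}$ \cite{AK} (see also \cite{woj}). Deleting a vertex gives an induced path. A product of induced paths in two cubes is an induced grid in the product cube. Hence the grid $\{1,\dots,4L+1\}\times\{1,\dots,2J\}$ is an induced subgraph of $\Pw(W)$ for some $W$ with $2^{|W|}=O(JL)$.

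In this grid, for $1\le l\le L$ and $1\le j\le J$, let
\begin{itemize}
\item $X_\gamma$ contain the whole column with first coordinate $4l-2$, the point $(4l-3,2j)$ if $\varepsilon_{jl}=1$, and the point $(4l-1,2j)$ if $\varepsilon_{jl}=-1$;
\item $X_\beta$ contain the segment $\{4l-3,4l-2,4l-1\}\times\{2j\}$;
\item $X_\alpha$ contain the segment $\{4l-1,4l,4l+1\}\times\{2j\}$;
\item $Y$ contain $(4l-3,2j)$ and $(4l-1,2j)$.
\end{itemize}
The family $X_\gamma$ has one component for each $l$; call the value on it $\xi_l$. The components of $X_\alpha$ and $X_\beta$ are the listed segments; call their values $\alpha_{jl}$ and $\beta_{jl}$, and put $\alpha_{j0}:=0$. The equations on $Y$ are
\[
\beta_{jl}=\alpha_{j,l-1}+[\varepsilon_{jl}=1]\,\xi_l=\alpha_{jl}+[\varepsilon_{jl}=-1]\,\xi_l .
\]
They are equivalent to $\alpha_{jl}=\sigma_{jl}$ and $\beta_{jl}=\max(\alpha_{j,l-1},\alpha_{jl})$. The further conditions $\xi_L=1$ and $\alpha_{jl}=0$ for $(j,l)\in E$ define a face of the network polytope. Apply Lemma~\ref{lem.net}.
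\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.univ}]
We may assume $K_A\ne\{0\}$ and, after deleting dependent rows, $r\le s$. Write $A=A^+-A^-$ with the positive and negative parts of $A$, and expand
\[
2^{-B}A^\pm_{ji}=\sum_{h=1}^Ba^\pm_{jih}2^{-h},\qquad a^\pm_{jih}\in\{0,1\}.
\]
Order the unknowns as follows. First come the blocks $\xi_{i,0},\xi'_{i,1},\xi_{i,1},\dots,\xi'_{i,B},\xi_{i,B}$ for $i=1,\dots,s$. Then come $\eta_1,\dots,\eta_r$, and last comes $\omega=1$. Impose
\begin{align}
\xi'_{i,h}-\xi_{i,h}&=0, & \xi_{i,h-1}-\xi'_{i,h}-\xi_{i,h}&=0,\label{eq.half}\\
\textstyle\sum_{i,h}a^\pm_{jih}\xi_{i,h}-\eta_j&=0, & \textstyle\sum_i\xi_{i,0}-\omega&=0.\label{eq.rows}
\end{align}
With $x_i:=\xi_{i,0}$, these equations say that $\xi_{i,h}=\xi'_{i,h}=2^{-h}x_i$, that $\eta=2^{-B}A^+x=2^{-B}A^-x$, and that $\sum_ix_i=1$. So their non-negative solutions form a copy of $\{x\in K_A:\sum_ix_i=1\}$.

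Equations occupying disjoint intervals of unknowns can share a line, with an element of $E$ at the end of each. Thus the first family in \eqref{eq.half} needs one line, and the second needs two, one for each parity of $h$. The equations \eqref{eq.rows} need $2r+1$ lines.

In each equation the positive terms precede the negative ones, and they sum to at most $1$ on non-negative solutions. So all unknowns and all partial sums lie in $[0,1]$. We have obtained a line system with $J=2r+4$ and $L=s(2B+1)+r+1$, hence $JL=O(rsB)$.

By Lemmas~\ref{lem.box}, \ref{lem.G} and \ref{lem.grid}, $K_A$ is isomorphic to a face of $\G(N)$ with $n\le\log(rsB)+c_0$, and the $x_i$ are slacks. Adding variables preserves this conclusion.

Finally, a positive $x\in K_A$ lies in the relative interior of $K_A$, and $K_A$ then spans $\ker A$. So the face is $F(m)$, and Theorem~\ref{thm.one}(i) applies.
\end{proof}

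\section{The number of extreme rays}\label{sec.count}

\begin{thm}\label{thm.count}
The limit $\kappa:=\lim_{n\to\infty}2^{-n}\log t_n$ exists, and $0.526<\kappa<4.46$.
\end{thm}

\begin{proof}
The upper bound follows from Corollary~\ref{cor.faces}. Fix a set $W$ of size $k\ge3$ and a variable $i\in W$. Let $\mathcal E$ be the set of extreme games $f\in\G(W)$ with $\partial_if(W-i)=1$. Each $f\in\mathcal E$ satisfies $0=\partial_if(\emptyset)\le\partial_if\le1$. Every extreme ray that depends on $i$ has exactly one generator in $\mathcal E$. So $|\mathcal E|=t_k-t_{k-1}$, and $|\mathcal E|\ge t_k/k$ by symmetry. We shall prove
\begin{equation}\label{eq.super}
\liminf_{n\to\infty}2^{-n}\log t_n\ \ge\ 2^{-k}\log|\mathcal E| .
\end{equation}
Taking the upper limit in $k$ then shows that $\kappa$ exists. The case $k=5$ gives $\kappa\ge\frac1{32}\log117941>0.526$.

\emph{A sparse frame.} For large $n$ write $N=W\cup K_0\cup K_1$ with $q:=|K_0|=\lfloor(n-k)/2\rfloor$. Identify $T\subseteq K_0\cup K_1$ with the pair $(T_0,T_1)$ of its traces. Choose disjoint families $\mathcal H,\mathcal L\subseteq\Pw(K_0)$ at random, putting each set independently in $\mathcal H$ with probability $q^{-3/4}$ and in $\mathcal L$ with the same probability.

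Call $T_0$ \emph{regular} if it lies in neither family, has a lower neighbour in $\mathcal H$, and has an upper neighbour in $\mathcal L$. The expected density of irregular sets is at most
\[
2q^{-3/4}+2(1-q^{-3/4})^{q/3}+e^{-\Omega(q)}=o(q^{-1/2}),
\]
where the last term accounts for the sets of size outside $[q/3,2q/3]$. Fix a choice attaining this bound.

By Harper's theorem \cite{har}, a family of density in $[\epsilon,1-\epsilon]$ in the $q$-cube has an outer vertex boundary of density $\Omega_\epsilon(q^{-1/2})$. The boundary of a union of components of the regular sets consists of irregular sets. Hence the regular sets have a connected component $\mathcal K$ of density $1-o(1)$.

\emph{The games.} To each $T$ assign a function $f_T$ on $\Pw(W)$. We call $T$ \emph{high} if $f_T(S)=[i\in S]$, and \emph{low} if $f_T=0$.
\begin{itemize}
\item If $T_0\in\mathcal H$, let $T$ be high. If $T_0\notin\mathcal H\cup\mathcal K$, let $T$ be low.
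\item If $T_0\in\mathcal K$ and $|T_1|\le4$, let $T$ be high for even $|T|$ and low for odd $|T|$.
\item If $T_0\in\mathcal K$ and $|T_1|>4$, call $T$ \emph{free} and choose $f_T\in\mathcal E$ arbitrarily.
\end{itemize}
There are $(1-o(1))2^{n-k}$ free sets. For large $\Lambda'$ the function
\[
\psi(T):=[T_0\notin\mathcal H\cup\mathcal L]\tbinom{|T_1|}2+\Lambda'\Big(|T_0||T_1|+\tbinom{|T_0|}2\Big)
\]
has slack $0$ on the squares with both directions in $K_1$ and $T_0\in\mathcal H\cup\mathcal L$. It has slack at least $1$ on all other squares. Let $m$ be the standardization of
\[
S\cup T\ \longmapsto\ f_T(S)+|T|\big([i\in S]+\Lambda|S-i|\big)+\Lambda\psi(T),\qquad S\subseteq W .
\]
For $p\in K_0\cup K_1$ one has
\begin{equation}\label{eq.ip}
\Delta_{ip}m(S\cup T)=1+\partial_if_{T+p}(S)-\partial_if_T(S)\ \ge0 .
\end{equation}
Squares with both directions in $W$ have the slacks of $f_T$. Squares on which $\psi$ is tight are tight for $m$, for every $S$, because $f_T$ is the same at their four sets. All remaining slacks are positive for large $\Lambda$. So $m\in\G(N)$.

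\emph{All free sets share one scale.} Let $y\in F(m)$ and put $\gamma(T):=\partial_iy(T)$. If $T$ is high or low, then $S\mapsto y(S\cup T)$ is modular, so $\partial_iy(S\cup T)=\gamma(T)$ for all $S\subseteq W-i$. By \eqref{eq.ip}, $\gamma(T)=\gamma(T+p)$ whenever $T$ is high and $T+p$ is low.

For each $T_0\in\mathcal K$ fix a lower neighbour $T_0^-\in\mathcal H$ and an upper neighbour $T_0^+\in\mathcal L$. Put $h(T_1):=\gamma(T_0^-,T_1)$ and $\ell(T_1):=\gamma(T_0^+,T_1)$. Both functions are modular on $\Pw(K_1)$, because of the squares on which $\psi$ is tight. For $T=(T_0,T_1)$, the tight squares in \eqref{eq.ip} give
\begin{equation}\label{eq.ends}
\begin{gathered}
\gamma(T)=\ell(T_1)\ \text{ if $T$ is high},\qquad \gamma(T)=h(T_1)\ \text{ if $T$ is low or free},\\
\partial_iy\big((W-i)\cup T\big)=\ell(T_1)\ \text{ if $T$ is free}.
\end{gathered}
\end{equation}

Let $j\in\{0,1\}$ be the parity of $|T_0|$. If $|T_1|\in\{j,j+2\}$ and $p\in K_1\setminus T_1$, then $(T_0,T_1)$ is high and $(T_0,T_1+p)$ is low. Hence $\ell(T_1)=h(T_1+p)$, that is, $(\ell-h)(T_1)=\partial_ph$. Any two elements $p$ are avoided by a common $T_1$ of size $j$, so $\partial_ph$ is a number $\theta(T_0)$ independent of $p$. The modular function $\ell-h$ equals $\theta(T_0)$ on the two levels $j$ and $j+2$, and therefore everywhere. In particular, $\partial_p\ell=\partial_ph=\theta(T_0)$.

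Suppose that $T_0+a$ also lies in $\mathcal K$. For $|T_1|\in\{j,j+2\}$ the set $(T_0,T_1)$ is high and $(T_0+a,T_1)$ is low. So the function $\ell$ of $T_0$ and the function $h$ of $T_0+a$ agree on both levels, which gives $\theta(T_0)=\theta(T_0+a)$. Since $\mathcal K$ is connected, there is one common value $\theta$.

For free $T$, the standardization of $S\mapsto y(S\cup T)$ lies in $F(f_T)$, so it is a multiple of $f_T$. By \eqref{eq.ends} the factor is $\ell(T_1)-h(T_1)=\theta$.

The number $\theta$ depends linearly on $y$ and equals $1$ for $y=m$. So it is positive on some extreme ray of $F(m)$, and that ray determines $f_T$ for every free $T$. Thus $t_n\ge|\mathcal E|^{(1-o(1))2^{n-k}}$, which is \eqref{eq.super}.
\end{proof}

\begin{coro}\label{cor.enum}
All extreme rays of $\G(N)$ can be listed in time polynomial in their number.
\end{coro}

\begin{proof}
Run through the integer vectors $u$ with $\|u\|\le4(d-1)$. For each, decide whether the solutions of $\langle u,g\rangle=0$ in $\G(N)$ form a ray. This is done by maximizing and minimizing every coordinate subject to $g(N)=1$. By Theorem~\ref{thm.one}(iii), the rays found are exactly the extreme ones. Including the removal of repetitions, this takes time $22^{2^n}2^{O(n)}$, which is $O(t_n^9)$ by Theorem~\ref{thm.count}.
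\end{proof}

\section{Relation to polymatroids}\label{sec.poly}

A \emph{polymatroid} is a non-decreasing submodular function vanishing at $\emptyset$. Csirmaz's number $\lambda_n$ equals the maximum of $f(\{b\})/f(\{a\})$ over extreme polymatroids $f$ on $n$ elements with $f(\{a\})>0$ \cite[\S\,3]{csi}. He conjectured that it grows at least exponentially, but much more slowly than his upper bound $2^{2^n}$. The next result confirms the first conjecture and shows that the upper bound is right up to a constant factor in the exponent.

\begin{coro}\label{cor.values}
There is $c>0$ such that, for all large $n$,
\begin{itemize}
\item[(i)] every non-zero integer-valued game on a certain extreme ray of $\G(N)$ satisfies $m(N)\ge2^{c2^n}$;
\item[(ii)] $\lambda_n\ge2^{c2^n}$.
\end{itemize}
\end{coro}

\begin{proof}
(i) Apply Theorem~\ref{thm.univ} to $A=(1,\,-2^{B-1})$ with $B=\lfloor2^{n-c_0-1}\rfloor$. We obtain an extreme game with two positive slacks in the ratio $2^{B-1}$. No slack of $m\in\G(N)$ exceeds $m(N)$, and the claim follows.

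(ii) Scale this game $m$ so that a square $\langle p,q|Z\rangle$ has slack $1$ and $m(N)\ge2^{B-1}$. Let $\mu$ be the indicator of the sets containing $Z+p$ or $Z+q$. Its slack is $-1$ on this square and, by monotonicity, at least $-1$ everywhere. Let $h$ be the standardization of $|S|(|S|-1)+\delta_{Z+p}+\delta_{Z+q}$. Its slack is $0$ on this square and at least $1$ on all others.

Let $m'$ be the layered game on $N':=N\cup\{k,l,w\}$ with $\varphi_k=m$, $\varphi_l=h$, $\varphi_w=0$ and $\Phi=\mu$. It is supermodular by \eqref{eq.vv}--\eqref{eq.cc}.

Any $y\in F(m')$ is layered. Its components satisfy $\varphi_k=\theta m$ for some $\theta\ge0$, $\varphi_w=0$, and $\Delta_{pq}\varphi_l(Z)=0$. By \eqref{eq.vc} in direction $w$, its component $\Phi$ takes equal values at neighbours where $\mu$ does. Both level sets of $\mu$ are connected, and $\Phi(\emptyset)=0$ by \eqref{eq.cc}. Hence $\Phi=\theta'\mu$. The square $\langle p,q|Z\cup\{k,l,w\}\rangle$ is tight for $m'$, so $\theta'=\theta$.

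Choose $y$ on an extreme ray of $F(m')$ with $\theta>0$, and put $f(S):=y(N')-y(N'\setminus S)$. This formula maps $\G(N')$ isomorphically onto the face of the polymatroid cone where $f(N')=f(N'-i)$ for all $i$. So $f$ is extreme. Moreover, $f(\{w\})=\theta$ and $f(\{k\})=\theta(m(N)+1)$. Therefore $\lambda_{n+3}>2^{B-1}$.
\end{proof}

Part (i) is also sharp up to $c$. By Cramer's rule and Hadamard's inequality, as in \cite{csi}, every extreme ray has an integer generator with values at most $2^{d-1}$.

\section{The complexity of testing extremality}\label{sec.pspace}

\begin{remark}
It was hoped in \cite{SK} that (a)--(b) might be more efficient than working with all $\binom n22^{n-2}$ squares. In the worst case it is not. The zero function is a vertex of $Q(G)$, so the game $m_0$ from Lemmas~\ref{lem.box} and \ref{lem.G} is extreme. The function $S\mapsto m_0(S+k_G)$ has positive slack on every square of $U$. Chains that start with $k_G$ and continue through $U$ in different orders therefore give different marginal vectors. So the core has at least $(n-71)!$ vertices, and the number of unknowns in (a)--(b) is not polynomial in $2^n$.
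\end{remark}

\begin{thm}\label{thm.pspace}
It is PSPACE-complete to decide whether an integer-valued function $m$, given by a Boolean circuit computing $m(S)$, generates an extreme ray of $\G(N)$. This remains true if $m$ is promised to lie in $\G(N)$.
\end{thm}

\begin{proof}
The condition $0\ne m\in\G(N)$ can be checked in polynomial space. Such an $m$ is extreme iff the slacks of its tight squares have rank $d-1$ on standardized games. The corresponding matrix has size $2^{O(n)}$, and its entries are computable in polynomial space. The rank of an integer matrix is computable in space polylogarithmic in its size \cite{ABO}. So the problem is in PSPACE.

For hardness, take a deterministic polynomial-space machine and an input. Consider all pairs of a configuration and a counter value, up to an exponential bound on the running time, and two further nodes \emph{yes} and \emph{no}. Define a successor map $\tau$ on these $s$ nodes. It advances the machine and the counter, leaving halted configurations unchanged. At the last counter value it leads to \emph{yes} if the configuration is accepting, and to \emph{no} otherwise. It fixes \emph{yes}, and it sends \emph{no} to the initial configuration with counter $0$.

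Every node eventually reaches \emph{yes} or \emph{no}. So the graph with edges $\{v,\tau(v)\}$ is connected iff the machine accepts. Let $A$ be the $s\times s$ matrix of the equations $x_v-x_{\tau(v)}=0$. The dimension of $\ker A$ is the number of components, and $x=(1/s,\dots,1/s)$ lies in $K_A$. Apply the construction of \S\,\ref{sec.proof} with $B=1$. The game $m$ corresponding to $x$ is extreme iff the machine accepts, and $2s\cdot m$ is integer-valued.

It remains to produce a circuit. In Lemma~\ref{lem.grid}, replace the long induced paths by explicit ones. If $g_0,g_1,\dots$ is the reflected Gray code in the $\ell$-cube, then
\[
(g_0,g_0),\ (g_1,g_0),\ (g_1,g_1),\ (g_2,g_1),\ \dots
\]
is an induced path in the $2\ell$-cube. Indeed, neighbours must agree in one half, and only consecutive terms do. Membership in this path and position on it are computable in time polynomial in $\ell$. With these paths, $n=O(\log s)$.

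The entries $\varepsilon_{jl}$ and the values of the unknowns are computable in polynomial time from $\tau$. So are the partial sums $\sigma_{jl}$: a line coming from $A$ has at most two non-zero entries, and the other four lines are periodic apart from their ends. Hence $2s\cdot m(S)$ is computable in polynomial time, and a circuit for it can be constructed in polynomial time.
\end{proof}

Consequently, unless $\mathrm{NP}=\mathrm{PSPACE}$, neither extremality nor its failure always has a certificate that can be checked in time polynomial in the size of the circuit. This limits what a general combinatorial criterion can achieve. It does not exclude tests that are polynomial in $2^n$ or in the number of vertices of the core.

\section{Conclusions}\label{sec.concl}

The core-based criterion for $n$ variables carries $\Theta(2^n)$ bits of linear algebra. One short equation always suffices, and arbitrary integer systems of that order of size do occur. We have determined the order of magnitude of $\log t_n$ and $\log\lambda_n$, but not the constants. In particular, the value of $\kappa$ remains unknown, and we have made no attempt to optimize $c_0$. It also remains open whether the extreme rays can be listed with delay polynomial in $2^n$, which would strengthen Corollary~\ref{cor.enum}.

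\end{document}
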